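# On the Optimal Rate of Bayesian Inference from Synthetic Data

Claude

*Autonomous unpublished manuscript*

## Abstract

An analyst who receives synthetic data in place of sensitive records can compute a posterior from each of several synthetic data sets and mix the results. Räisä, Jälkö and Honkela proved that this is consistent in total variation for congenial models, under conditions of Bernstein–von Mises type. We remove these conditions and determine the rate of convergence. With $N$ real records, synthetic data sets of size $n\ge N$ and $(\epsilon,\delta)$-differential privacy, the worst-case expected error over all models and priors is $\min\{1,\,N\sinh(\epsilon/2)/\sqrt n+N\delta\}$, up to absolute constants. For smooth parametric models, $n$ times the error converges to an explicit limit. For a $d$-dimensional quantity with asymptotically normal downstream posteriors, a mixture over $m$ data sets converges to the data provider's posterior if and only if $m/n^{d/2}\to\infty$, with or without congeniality.

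**Keywords:** synthetic data, Bayesian inference, differential privacy, convergence rate

## 1. Introduction

Synthetic data let a data provider share what a sensitive data set says about a population without releasing its records. Differential privacy (DP; Dwork et al., 2006) makes the protection formal. Synthesis adds randomness, however, and a valid downstream analysis has to reflect it.

Räisä et al. (2023) studied a simple way of doing this for Bayesian analyses. The provider draws $m$ data sets of size $n$ from a posterior predictive distribution, and the analyst averages the $m$ posteriors. Their main theorem says that the exact mixture converges to the desired posterior as $n\to\infty$. It assumes that the two parties' models are *congenial*, and that posteriors satisfy a merging condition, which they derive from the Bernstein–von Mises theorem.

This leaves several questions. The Bernstein–von Mises theorem can fail for nonparametric, non-identifiable and irregular models, so consistency for these is not covered. The rate is obtained under a uniform integrability condition, verified only for a univariate Gaussian mean. There it gives $O(n^{-1/2})$, which the authors expect to be the usual rate. Finally, the theory does not say how $m$ must grow with $n$. This paper answers these questions.

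### 1.1 Contributions

1. We prove consistency under congeniality with no regularity condition on the model or the prior (Theorem 5).
2. We prove that DP by itself gives a finite-sample error bound, independent of the model, the prior and the dimension (Theorem 7). The bound is optimal up to an absolute constant for all $N\le n$, $\epsilon$ and $\delta$. For pure DP and the worst output, we also characterise the sharp asymptotic constant (Theorem 8).
3. We prove that the rate for smooth models is $1/n$, and compute its constant (Theorem 10). This covers the Gaussian mean and the model of the NAPSU-MQ generator (Section 4).
4. We find the exact growth of $m$ that consistency requires, without assuming congeniality (Theorem 12), and the joint rate in $n$ and $m$ for smooth models (Theorem 13).

### 1.2 Related Work

Analysing multiple synthetic data sets goes back to Rubin (1993) and Raghunathan et al. (2003), and congeniality to Meng (1994). The closest work is Räisä et al. (2023), whose setting we adopt. It appeared in a journal in 2025, and our comparisons refer to the preprint. Wilde et al. (2021) study a different target, a generalised posterior.

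Our consistency proof uses the martingale argument of Doob (1949), in the form used for merging of opinions (Blackwell and Dubins, 1962). The operator behind it is the Markov kernel of Eaton (1992). For multinomial data, this is the Bernstein–Durrmeyer operator. Derriennic (1981) gave its $1/n$ expansion for a uniform weight on an interval, and Berdysheva and Li (2014) gave $L^p$ rates for arbitrary weights on a simplex. Our expansion for general likelihoods uses the integration by parts behind the van Trees inequality (Gill and Levit, 1995).

It is known that a DP output carries little information about an i.i.d. input (Dwork et al., 2015; Rogers et al., 2016). It is also known that, at a quadratic cost in sample size, its distribution can be made nearly independent of the sample (Bun et al., 2023; Ghazi et al., 2023). Theorem 7 builds on these ideas, on amplification by subsampling (Balle et al., 2018), and on the second moment method for mixtures (Ingster and Suslina, 2003). What we add is the reduction of the posterior error to such a question, and matching bounds for that error. Our treatment of finite $m$ follows the $L^1$ theory of kernel density estimation (Devroye and Györfi, 1985).

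## 2. Background

This section fixes the notation and the setting. Standard inequalities are collected in Appendix A.

### 2.1 Bayesian Inference

**Definition 1.** The total variation distance is $\mathrm{TV}(P,P')=\sup_A|P(A)-P'(A)|$, over measurable sets $A$.

Consider i.i.d. data with log-likelihood $\ell(\theta,x)$ and Fisher information $J(\theta)$.

**Theorem 2** (Bernstein–von Mises; van der Vaart, 1998, Theorem 10.1). *Let the model be differentiable in quadratic mean at $\theta_0$, with $J=J(\theta_0)$ nonsingular. Suppose that for each $\beta>0$ there are uniformly consistent tests of $\theta_0$ against $|\theta-\theta_0|\ge\beta$. Let the prior have a density near $\theta_0$ that is continuous and positive at $\theta_0$. Then, under $\theta_0$, the total variation distance between the posterior of $\sqrt n(\theta-\theta_0)$ and*
$$\mathcal N\Big(J^{-1}n^{-1/2}\sum_{i\le n}\nabla\ell(\theta_0,x_i),\ J^{-1}\Big)$$
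*tends to $0$ in probability.*

### 2.2 Differential Privacy

Two data sets of size $N$ are *neighbours* if they differ in one record.

**Definition 3.** A mechanism $\mathcal M$ is $(\epsilon,\delta)$-DP if $\Pr(\mathcal M(x)\in A)\le e^\epsilon\Pr(\mathcal M(x')\in A)+\delta$ for all neighbours $x,x'$ and measurable $A$.

The Gaussian mechanism adds $\mathcal N(0,\sigma^2I)$ noise to a query whose values on neighbours are at most $\Delta$ apart in Euclidean norm. Throughout, $\epsilon>0$ and
$$s=\sinh(\epsilon/2).$$

### 2.3 Noise-Aware Synthetic Data

The provider has a prior $\Pi$ on a parameter $\theta$, and distributions $P_\theta$. Given $\theta$, the real records $X=(x_1,\dots,x_N)$ and the hypothetical records $x_1^*,x_2^*,\dots$ are i.i.d. from $P_\theta$. We write $X_n^*=(x_1^*,\dots,x_n^*)$. The provider observes $Z=\mathcal M(X)$, where $Z=X$ without privacy. The quantity of interest is $Q=q(\theta)$. All spaces are standard Borel and all maps measurable.

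So that Bayes' rule applies, we assume that $Z$ has a likelihood $p(z\mid\theta)$, which is a function of $z$ and $P_\theta$. We consider observations with $0<p(z)<\infty$, and put
$$f(\theta)=p(z\mid\theta)/p(z).$$
We write $\mathbb E$ for expectation in the provider's model, and $\mathbb E_z$ for expectation given $Z=z$. The density of $(\theta,X_n^*)$ under $\mathbb E_z$, relative to its law under $\mathbb E$, is $f(\theta)$.

Let $I_S$ and $I_A$ be the background information of the provider and the analyst.

**Definition 4** (Räisä et al., 2023). The models are *congenial* if $p(Q\mid X_n^*,I_S)=p(Q\mid X_n^*,I_A)$ for all $X_n^*$, and $p(Q\mid z,I_S)=p(Q\mid z,I_A)$.

## 3. Bayesian Inference from Synthetic Data

The provider releases independent draws $X^*_{n,1},\dots,X^*_{n,m}$ from $p(X_n^*\mid z,I_S)$. The analyst's mixture and its mean are
$$\bar p_{n,m}=\frac1m\sum_{i=1}^m p(Q\mid X^*_{n,i},I_A),\qquad \bar p_n=\mathbb E_z\,p(Q\mid X_n^*,I_A).$$
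Their errors are
$$e_{n,m}(z)=\mathbb E_z\mathrm{TV}\big(\bar p_{n,m},p(Q\mid z,I_S)\big),\qquad e_n(z)=\mathrm{TV}\big(\bar p_n,p(Q\mid z,I_S)\big).$$
Until Section 3.4, we assume congeniality and omit $I_S$ and $I_A$.

### 3.1 Consistency Proof

Let $\theta'$ be a draw from $p(\theta\mid X_n^*)$, independent of $\theta$ given $X_n^*$. Under $\mathbb E$, exchanging $\theta$ and $\theta'$ leaves the law of $(\theta,\theta',X_n^*)$ unchanged. Define
$$K_nu(\theta)=\mathbb E[u(\theta')\mid\theta],\qquad f_n=\mathbb E[f(\theta)\mid X_n^*].$$

**Theorem 5.** *Under congeniality, $e_n(z)\to0$ for every model, prior, quantity $Q$ and observation $z$.*

*Proof.* For bounded $h$, exchangeability gives
$$\int h\,d\bar p_n=\mathbb E[f(\theta)h(q(\theta'))]=\mathbb E[h(Q)K_nf(\theta)].$$
Also $\mathbb E_zh(Q)=\mathbb E[h(Q)f(\theta)]$ and $K_nf=\mathbb E[f_n\mid\theta]$. Hence
$$e_n(z)=\tfrac12\mathbb E\big|\mathbb E[K_nf(\theta)-f(\theta)\mid Q]\big|\le\tfrac12\mathbb E|f_n-f(\theta)|.\tag{1}$$
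Apply the strong law of large numbers on a countable generating algebra. It shows that $P_\theta$ is almost surely a measurable function of $(x_1^*,x_2^*,\dots)$. So is $f(\theta)$, which depends only on $P_\theta$. Lévy's martingale theorem now gives $f_n\to f(\theta)$ in $L^1$. ∎

The right side of (1) equals $\mathbb E_z\mathrm{TV}(p(\theta\mid X_n^*),p(\theta\mid X_n^*,z))$. Thus the merging of these two posteriors is automatic for i.i.d. records, even when $\theta$ is not identifiable.

### 3.2 Convergence Rate under Differential Privacy

Randomly permuting the input of $\mathcal M$ preserves the law of $(\theta,Z)$ and its privacy guarantees, so we take $\mathcal M$ to be symmetric. For $n\ge N$, choose a uniform $N$-subset $S$ of $[n]=\{1,\dots,n\}$. Let $Y$ be $X_n^*$ with the positions in $S$ overwritten, in order, by the real records. The error is small whenever the real records are hard to detect in $Y$.

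**Lemma 6.** $e_n(z)\le\mathbb E_z\mathrm{TV}\big(p(Y\mid\theta,z),P_\theta^n\big)$.

*Proof.* Let $H$ be the indicator of an event for $Q$, and let $h_n(X_n^*)=\mathbb E[H\mid X_n^*]$. The pair $(\theta,Y)$ has the law of $(\theta,X_n^*)$ and is independent of $S$. Given $(\theta,Y)$, the law of $Z$ is the average over $S$ of the laws of $\mathcal M(Y_S)$, which does not involve $\theta$. Therefore $\mathbb E[H\mid Y,Z]=h_n(Y)$, and
$$\mathbb E_zH-\mathbb E_zh_n(X_n^*)=\mathbb E_z[h_n(Y)-h_n(X_n^*)].\tag{2}$$
Condition on $\theta$, use $0\le h_n\le1$, and take the supremum over $H$. ∎

In general, the lemma holds for almost every $z$. If $\mathcal M(x)$ has a density $g(z\mid x)$, all the conditional laws are given by Bayes' rule, and it holds for every $z$. Pure DP then corresponds to
$$g(z\mid x)\le e^\epsilon g(z\mid x')\quad\text{for all neighbours }x,x'.\tag{3}$$

**Theorem 7.** *Let $n\ge N$. The following hold for every model, prior and quantity $Q$.*

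*(a) If (3) holds at $z$, then*
$$e_n(z)\le\tfrac12\sqrt{\exp(s^2N^2/n)-1}.$$

*(b) If $\mathcal M$ is $(\epsilon,\delta)$-DP, then*
$$\mathbb E\,e_n(Z)\le\tfrac12\sqrt{\exp(4s^2N^2/n)-1}+N\delta.$$

*(c) For the Gaussian mechanism and $n>N$,*
$$\mathbb E\,e_n(Z)\le N\sqrt{(e^{\Delta^2/\sigma^2}-1)/(2n)}.$$

*(d) If records take $k$ values, then for any $\mathcal M$, including $Z=X$,*
$$\mathbb E\,e_n(Z)\le\sqrt{(k-1)N/(2n+2)}.$$

*Proof idea.* Conditioning on $z$ tilts each real record by a factor whose variance is at most $s^2$. Two random placements of the real records overlap in $N^2/n$ positions on average, and only overlaps contribute to the $\chi^2$ divergence in Lemma 6. For (b), we truncate the tilts at a cost of $\delta$ per record. Parts (c) and (d) use mutual information. See Appendix B.1.

To state the optimality of these bounds, define the absolute constant
$$\kappa=\sup\mathbb E\big[\xi\Pr(H=1\mid W)\big].$$
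The supremum is over triples in which $\xi\sim\mathcal N(0,1)$, the variable $H\in\{0,1\}$ is independent of $\xi$, and $W$ is arbitrary.

**Theorem 8.** *The suprema below are over all models, priors and quantities $Q$, and over the stated mechanisms.*

*(a) Let $1\le N\le n$, $\delta\in[0,1]$ and $r=\min\{1,\,sN/\sqrt n+N\delta\}$. Over $(\epsilon,\delta)$-DP mechanisms,*
$$r/61\le\sup\mathbb E\,e_n(Z)\le2r.$$

*(b) Fix $N$ and $\epsilon$. Over $(\epsilon,0)$-DP mechanisms and outputs $z$ satisfying (3),*
$$\lim_{n\to\infty}\sqrt n\,\sup e_n(z)=\kappa Ns,\qquad\text{and}\qquad0.199\le\kappa\le0.25.$$

*(c) There is one fixed model with an $(\epsilon,0)$-DP mechanism for which $\limsup_n\sqrt n\,e_n(z)>0$.*

*Proof idea.* For (a), each coordinate of $\theta$ takes two values that $n$ records can barely distinguish, and the mechanism privately reports a coordinate on which the real data are large. For (b), a central limit theorem reduces the error to the problem defining $\kappa$, and secret sharing shows that every $W$ can arise from i.i.d. records. Part (c) uses a prior on a Cantor set. See Appendix B.2.

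For $\epsilon\le1$ and $\delta=0$, a small worst-case error $\alpha$ thus requires, and is achieved by, $n$ of order $(\epsilon N/\alpha)^2$, whenever this exceeds $N$.

### 3.3 Convergence Rate for Smooth Models

Smoothness doubles the exponent, with or without privacy.

**Condition 9.** The parameter space is $\mathbb R^D$, the prior has a positive density $\pi$, and $P_\theta$ has a density $e^{\ell(\theta,x)}$ with nonsingular Fisher information $J(\theta)$. Put $V=J^{-1}\nabla f$.

1. The functions $f$, $V$, $\nabla\log\pi$ and $\nabla\ell(\cdot,x)$ are $C^2$. Let $B(\theta,x)$ be $1+|\theta|$ plus the supremum, over $|t-\theta|\le1$, of the summed norms at $t$ of these functions and their first two derivatives. Then $\mathbb EB(\theta,x_1^*)^j<\infty$ for every $j$.
2. The conclusion of Theorem 2 holds at almost every $\theta_0$.
3. $\sup_n\mathbb E|\sqrt n(\theta'-\theta)|^6<\infty$.

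By exchangeability, item 3 holds as soon as some estimator $\hat\theta_n$ satisfies $\mathbb E|\hat\theta_n-\theta|^6=O(n^{-3})$.

**Theorem 10.** *Under congeniality and Condition 9, let $Lf=\pi^{-1}\operatorname{div}(\pi J^{-1}\nabla f)$. Then $n(K_nf-f)\to Lf$ in $L^1(\Pi)$, and*
$$n\,e_n(z)\to c_z=\tfrac12\mathbb E\big|\mathbb E[Lf(\theta)\mid Q]\big|<\infty.$$
*For $Q=\theta$, the constant $c_z$ is positive unless $f$ is constant.*

*Proof idea.* We evaluate the one-step estimator of $f$ at both $\theta$ and $\theta'$. Integration by parts produces the term $Lf/n$ exactly. The two remaining terms of order $1/n$ cancel by a Bartlett identity. See Appendix B.3.

The rate is faster than that of Räisä et al. (2023) because they bound the error for each synthetic data set before averaging. Those errors are of order $n^{-1/2}$, but they cancel in the mixture.

### 3.4 Finite Number of Synthetic Data Sets

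We now drop congeniality. The analyst may use another prior and another, misspecified, likelihood.

**Condition 11.** The quantity $Q$ lies in $\mathbb R^d$, with $d\ge1$. Both $p(Q\mid z,I_S)$ and the analyst's posteriors have Lebesgue densities. There are positive definite matrices $\Sigma(\theta)$ and vectors $\xi_n=\xi_n(\theta,X_n^*)$ with the following property. For almost every $\theta$ under the provider's posterior, when $X_n^*\sim P_\theta^n$, the $\xi_n$ converge in distribution and
$$\mathrm{TV}\Big(p(Q\mid X_n^*,I_A),\ \mathcal N\big(q(\theta)+\xi_n/\sqrt n,\ \Sigma(\theta)/n\big)\Big)\to0\quad\text{in probability}.$$

This is the form of the Bernstein–von Mises theorem under misspecification (Kleijn and van der Vaart, 2012). There, $q(\theta)$ is the parameter of the analyst's model that is closest to $P_\theta$ in Kullback–Leibler divergence.

**Theorem 12.** *Under Condition 11:*

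*(a) $e_n(z)\to0$.*

*(b) There is $c>0$ such that $e_{n,m}(z)\ge c\min\{1,n^{d/4}/\sqrt m\}$ for all large $n$ and all $m$.*

*(c) For any sequence $m=m(n)$, we have $e_{n,m}(z)\to0$ if and only if $m/n^{d/2}\to\infty$. If $m/n^{d/2}\to0$, then $e_{n,m}(z)\to1$.*

*Proof idea.* The mixture behaves like a kernel density estimate with bandwidth $n^{-1/2}$. See Appendix B.4.

Räisä et al. (2023) conjectured from simulations that consistency fails if $n\to\infty$ before $m\to\infty$. Part (c) confirms this, and shows that the error then tends to its largest possible value.

**Theorem 13.** *Assume congeniality and Condition 9. Let $Q$ be the first $d$ coordinates of $\theta$, and suppose $c_z>0$. For all large $n$ and all $m$,*
$$e_{n,m}(z)\asymp\min\Big\{1,\ \frac1n+\frac{n^{d/4}}{\sqrt m}\Big\},$$
*with constants independent of $n$ and $m$.*

The proof is in Appendix B.5. The two terms balance at $n\asymp m^{2/(d+4)}$, where the error is of order $m^{-2/(d+4)}$.

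## 4. Examples

### 4.1 Gaussian Mean Estimation with Known Variance

Let $P_\theta=\mathcal N(\theta,\sigma^2)$, with a Gaussian prior and $Z=X$. The function $f$ and its derivatives are bounded, and the sample mean verifies item 3, so Condition 9 holds. Writing $p$ for the density of $p(\theta\mid X)$, we get
$$n\,e_n(X)\to\frac{\sigma^2}{2}\int\big|(p'-p\,\pi'/\pi)'\big|\,d\theta>0.$$
As the prior variance grows, the limit tends to $\frac{\sigma^2}2\int|p''|\approx0.484N$. For $n=20N$, the leading term of the error is about $0.024$.

### 4.2 Private Discrete Data

The model of NAPSU-MQ (Räisä, Jälkö, Kaski and Honkela, 2023) is an exponential family on a finite set, with a Gaussian prior.

**Lemma 14.** *Condition 9 holds for every minimal exponential family on a finite set, with a nondegenerate Gaussian prior on the natural parameter and any mechanism $\mathcal M$.*

The proof is in Appendix B.6. A congenial analysis of this model therefore has $e_n(z)=O(1/n)$. An uncongenial analysis falls under Theorem 12 whenever Condition 11 holds.

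## 5. Discussion

### 5.1 Limitations

The constants in Theorem 8(a) do not match, and we have no closed form for $\kappa$. The rates do not account for approximations in sampling the provider's posterior. Without congeniality, the limit in Theorem 12 is the provider's posterior. It equals the analyst's exactly when the second equality of Definition 4 holds.

### 5.2 Conclusion

Under congeniality, mixing posteriors from large synthetic data sets is consistent without regularity conditions. Pure DP guarantees the rate $n^{-1/2}$, which cannot be improved in general, and smooth models attain $1/n$. In regular models, larger synthetic data sets give consistency only if their number grows faster than $n^{d/2}$.

## Appendix A. Additional Background

Total variation distance and the $\chi^2$ divergence are jointly convex and do not increase under Markov kernels. They satisfy $\mathrm{TV}\le\frac12\sqrt{\chi^2}$, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ and $\mathrm{KL}\le\chi^2$. We also use the following standard facts.

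**Lemma 15.**

1. *A variable with mean $1$ and values in $[a,b]$ has variance at most $(b-1)(1-a)$. If $b\le e^\epsilon a$, this is at most $s^2$.*
2. *For densities $p_0,p_1$, put $\alpha=\int p_0p_1/(p_0+p_1)$. Then $\alpha\ge1/(2+\chi^2(p_1\|p_0))$. For $n$ Bernoulli trials with means $t_0$ and $t_1$, we have $1+\chi^2\le\exp\big(n(t_1-t_0)^2/(t_0(1-t_0))\big)$.*
3. *For i.i.d. centred $Y_i$, we have $\mathbb E|Y_1+\dots+Y_k|\ge\sqrt{k/8}\,\mathbb E|Y_1|$.*
4. *For i.i.d. centred $Y_i$ with $|Y_i|\le b$, the Wasserstein-1 distance between $n^{-1/2}\sum_{i\le n}Y_i$ and $\mathcal N(0,\operatorname{Var}Y_1)$ is at most $b/\sqrt n$.*
5. *A U-statistic of order $N$ with kernel bounded by $b$ is within $C(N,b)/n$ of its Hájek projection in $L^2$.*

*Proof.* For item 1, take the expectation of $(b-Y)(Y-a)\ge0$, and maximise over $a$. For item 2, Cauchy–Schwarz gives $1\le\alpha\int p_1(p_0+p_1)/p_0$, and $1+\chi^2$ is multiplicative over independent trials. Item 3 follows from symmetrisation, Khintchine's inequality with constant $2^{-1/2}$ (Szarek, 1976), and $\sum|Y_i|\le(k\sum Y_i^2)^{1/2}$. Item 4 follows from Goldstein (2010), and item 5 from Hoeffding (1948). ∎

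## Appendix B. Missing Proofs

### B.1 Upper Bounds

For a law $\mu$ on $N$ records, let $\mu^{(n)}$ be the law obtained by placing a draw from $\mu$, in order, on a uniform $N$-subset of $[n]$. The other positions are filled with i.i.d. draws from $P$.

**Lemma 16.** *Let $\mu$ have density $\prod_{j=1}^Nr_j(x_1,\dots,x_j)$ with respect to $P^N$. Suppose that for every $x_1,\dots,x_{j-1}$, the function $r_j\ge0$ has mean $1$ and variance at most $v$ under $x_j\sim P$. Then*
$$\chi^2(\mu^{(n)}\|P^n)\le\exp(vN^2/n)-1.$$

*Proof.* Let $\Lambda_S$ be the density of $\mu$ evaluated at the records indexed by $S$. For two subsets $S,T$, integrate $\Lambda_S\Lambda_T$ over the records in the order $n,n-1,\dots,1$. An index outside $S\cap T$ contributes a factor $1$. An index in $S\cap T$ contributes at most $1+v$, by Cauchy–Schwarz. For independent uniform $S$ and $T$, it follows that
$$1+\chi^2\le\mathbb E(1+v)^{|S\cap T|}=\sum_{A\subseteq[N]}v^{|A|}\Pr(A\subseteq T)\le(1+vN/n)^N.\qquad∎$$

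**Proof of Theorem 7(a).** Fix $\theta$ and put $P=P_\theta$. Let $g_j(z\mid x_1,\dots,x_j)$ be the integral of $g(z\mid x)$ over $x_{j+1},\dots,x_N\sim P$, and put $r_j=g_j/g_{j-1}$. The law $\mu_z$ of $X$ given $(\theta,z)$ has density $\prod_jr_j$, and $p(Y\mid\theta,z)=\mu_z^{(n)}$.

As a function of $x_j$, the factor $r_j$ has mean $1$. By (3), its values are within a factor $e^\epsilon$ of each other, so its variance is at most $s^2$. Lemmas 6 and 16 give the claim. ∎

**Proof of Theorem 7(b).** By Lemma 6, it suffices to bound, for each $\theta$, the total variation distance between the joint law of $(Z,Y)$ and the product of its marginals. This distance is the supremum of the same distance over finite-valued functions of $Z$, each of which is $(\epsilon,\delta)$-DP. We may therefore assume that $Z$ is finite-valued.

Define $g_j$ and $r_j$ as above, with $r_j=1$ where $g_{j-1}=0$. Suppressing the arguments $z,x_1,\dots,x_{j-1}$, put
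$$\delta_j=\iint\big(r_j(x)-e^\epsilon r_j(x')\big)_+\,dP(x)\,dP(x').$$
The DP inequality is preserved by integrating out later records. Hence $\sum_zg_{j-1}\delta_j\le\delta$ for all $x_1,\dots,x_{j-1}$. Jensen's inequality, applied in $x'$ and in $x$ respectively, gives
$$\int(r_j-e^\epsilon)_+\,dP\le\delta_j,\qquad\int(e^{-\epsilon}-r_j)_+\,dP\le\delta_j.$$

Let $w=\int(r_j-1)_+\,dP=\int(1-r_j)_+\,dP$, and define
$$u_+=\min\{(r_j-1)_+,\,e^\epsilon-1\},\qquad u_-=\min\{(1-r_j)_+,\,1-e^{-\epsilon}\}.$$
Both have integral at least $w-\delta_j$. Scale down the one with the larger integral until the integrals agree, and then set $\tilde r_j=1+u_+-u_-$.

This function has mean $1$ and values in $[e^{-\epsilon},e^\epsilon]$, so its variance is at most $(e^\epsilon-1)(1-e^{-\epsilon})=4s^2$. Moreover, $\frac12\int|r_j-\tilde r_j|\,dP\le\delta_j$.

Let $\tilde\mu_z$ have density $\prod_j\tilde r_j$. We have
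$$\prod_jr_j-\prod_j\tilde r_j=\sum_j\Big(\prod_{i<j}r_i\Big)(r_j-\tilde r_j)\Big(\prod_{i>j}\tilde r_i\Big),$$
and therefore
$$\sum_zp(z\mid\theta)\,\mathrm{TV}(\mu_z,\tilde\mu_z)\le\sum_j\int\sum_zg_{j-1}\delta_j\,dP^{j-1}\le N\delta.$$
The map $\mu\mapsto\mu^{(n)}$ does not increase total variation distance. Apply Lemma 16 to $\tilde\mu_z$ and use the triangle inequality. ∎

**Proof of Theorem 7(c).** The $\chi^2$ divergence between the output laws on neighbours is at most $v=e^{\Delta^2/\sigma^2}-1$. Fix $\theta$, and put $\gamma=N/n$.

Given $Y$, the law of $Z$ is $(1-\gamma)A_i+\gamma B_i$. Here $A_i$ and $B_i$ are the averages of the laws of $\mathcal M(Y_S)$ over $S\not\ni i$ and $S\ni i$, respectively. Replacing $i$ by a uniform index outside $S$ couples the two averages through neighbours. Convexity gives $\chi^2(B_i\|A_i)\le v$.

The $Y_i$ are independent, and $A_i$ does not depend on $Y_i$. The mutual information thus satisfies
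$$I(Z;Y)\le\sum_iI(Z;Y_i\mid Y_{-i})\le\sum_i\mathbb E\,\mathrm{KL}\big((1-\gamma)A_i+\gamma B_i\,\|\,A_i\big)\le n\gamma^2v.$$
Pinsker's inequality and Lemma 6 finish the proof. ∎

**Proof of Theorem 7(d).** By the remark after Theorem 5 and Pinsker's inequality, $\mathbb Ee_n(Z)\le\sqrt{I(\theta;Z\mid X_n^*)/2}$. For any estimator $\hat P$ based on $X_n^*$,
$$I(\theta;Z\mid X_n^*)\le I(\theta;X\mid X_n^*)\le N\,\mathbb E\,\mathrm{KL}(P_\theta\|\hat P).$$
Take Laplace's estimator $\hat P(a)=(n_a+1)/(n+k)$, where $n_a$ counts the value $a$. Since $\mathbb E[(n_a+1)^{-1}\mid\theta]\le1/((n+1)P_\theta(a))$, its expected $\chi^2$ divergence is at most $(k-1)/(n+1)$. ∎

### B.2 Optimality

**Proof of Theorem 8(a).** Put $a=sN/\sqrt n$. The upper bound follows from Theorem 7(b) when $a\le1/2$, and from $e_n\le1$ otherwise. For the lower bound, we show that the supremum is at least both $\min\{1,N\delta\}$ and $\min\{a,1/2\}/30$. Together, these give $r/61$. In both constructions, $Q=\theta$.

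*The term in $\delta$.* Let $\theta\sim\mathcal N(0,I_k)$ and $P_\theta=\mathcal N(\theta,I_k)$. With probability $\min\{1,N\delta\}$, release a uniformly chosen record, and otherwise release nothing. This mechanism is $(0,\delta)$-DP.

If a record $z$ is released, the target is $\mathcal N(z/2,I_k/2)$. The mixture $\bar p_n$ is Gaussian with covariance $vI_k$, where
$$v=\frac12+\frac{2n+1}{2(n+1)^2}>\frac12.$$
Consider the ball about $z/2$ with squared radius $k(v+1/2)/2$. As $k\to\infty$, its target probability tends to $1$. Its probability under $\bar p_n$ is largest when the two centres coincide, and so tends to $0$ uniformly in $z$. Thus $\mathbb Ee_n(Z)\to\min\{1,N\delta\}$.

*The term in $\epsilon$: the model.* By decreasing $\epsilon$, we may assume $a\le1/2$. Then $e^\epsilon\le4s^2+2\le3n$. Put
$$\lambda=\frac{e^\epsilon-1}2,\qquad t_0=\frac{e^{-\epsilon}}2,\qquad t_1=t_0+\frac{e^{-\epsilon/2}}{4\sqrt n}\le e^{-\epsilon}.$$
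Let $\theta$ be uniform on $\{t_0,t_1\}^k$. A record $x_i\in\{0,1\}^k$ has independent coordinates $x_{il}\sim\mathrm{Bernoulli}(\theta_l)$.

*The mechanism.* We modify the exponential mechanism (McSherry and Talwar, 2007) so as not to lose a factor of two in $\epsilon$. For $T\subseteq[N]$, let
$$A_T=\{l\in[k]:x_{il}=1\text{ for all }i\in T\}.$$
Call $S\subseteq[N]$ *good* if $|A_T|\le t_1|A_{T\setminus\{i\}}|$ whenever $i\in T\subseteq S$. The empty set is good, subsets of good sets are good, and whether $S$ is good depends only on the records in $S$. Output $l\in[k]$ with probability $G(l)/C$, where
$$G(l)=\sum_{S\text{ good}}\lambda^{|S|}\,\mathbb 1\{l\in A_S\},\qquad C=\sum_lG(l).$$

Let $G_{-i}$ and $C_{-i}$ be the same sums restricted to $S\not\ni i$. They do not depend on $x_i$. Pairing each good $S\ni i$ with $S\setminus\{i\}$ gives
$$G_{-i}\le G\le(1+\lambda)G_{-i},\qquad C_{-i}\le C\le(1+\lambda t_1)C_{-i}.$$
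Changing $x_i$ therefore changes an output probability by a factor of at most $(1+\lambda)(1+\lambda t_1)\le1+2\lambda=e^\epsilon$. The mechanism is $(\epsilon,0)$-DP.

*The error.* By symmetry, $Z$ is uniform and $e_n(z)$ does not depend on $z$, so take $z=1$. Let $k\to\infty$. The columns of $X$ are i.i.d. under the prior, so $|A_T|/k\to\mathbb E\theta_1^{|T|}$ almost surely. Since $\mathbb E\theta_1^{j+1}<t_1\mathbb E\theta_1^j$, every $S$ is eventually good. Then $G(1)=\prod_i(1+\lambda x_{i1})$ and $C/k\to\mathbb E(1+\lambda\theta_1)^N$.

Also, $kG(1)/C\le(1+\lambda)^N$ always. By dominated convergence, $f$ converges in $L^1$ to
$$F(\theta_1)=\frac{(1+\lambda\theta_1)^N}{\mathbb E(1+\lambda\theta_1)^N}.$$
The operator $K_n$ is an $L^1$ contraction, and it acts on functions of $\theta_1$ as it does when $k=1$. So (1) gives $e_n(1)\to\frac12\mathbb E|K_nF-F|$.

Write $F(t_1)=1+\tau$ and $F(t_0)=1-\tau$. From either value of $\theta_1$, the draw $\theta_1'$ switches to the other with the probability $\alpha$ of Lemma 15(2). Hence the limit is $\alpha\tau$.

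We have $n(t_1-t_0)^2/(t_0(1-t_0))\le1/4$, so $\alpha\ge1/(1+e^{1/4})>0.43$. Finally, $\lambda(t_1-t_0)=s/(4\sqrt n)$ and $\lambda t_1\le1/2$, so
$$\tau=\tanh\Big(\frac N2\log\frac{1+\lambda t_1}{1+\lambda t_0}\Big)\ge\tanh\frac a{12}\ge\frac{0.99a}{12}.$$
Thus $\alpha\tau\ge a/30$. ∎

**Proof of Theorem 8(b).** All implicit constants depend only on $N$ and $\epsilon$.

*Expansion.* Take $H$ and $h_n$ as in Lemma 6. Let $R$ be the average over $S$ of $g(z\mid X^*_{n,S})/p(z\mid\theta)$, where $X^*_{n,S}$ consists of the records indexed by $S$. The signed error (2) equals $D=\mathbb E_z[h_n(R-1)]$.

Given $\theta$, the variable $R$ is a U-statistic with mean $1$ and kernel at most $e^{N\epsilon}$. Put $\varphi_\theta=r_1-1$, with $r_1$ as in Appendix B.1. Then $|\varphi_\theta|\le e^\epsilon$, and its variance satisfies $\sigma_\theta^2\le s^2$. Lemma 15(5) gives
$$\sqrt n\,D=N\,\mathbb E_z[h_nT]+O(n^{-1/2}),\qquad T=n^{-1/2}\sum_i\varphi_\theta(x_i^*).\tag{4}$$

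*Upper bound.* Put $h_n^z=\mathbb E_z[H\mid X_n^*]$. Since $fR$ is a function of $X_n^*$,
$$\mathbb E_z|h_n^z-h_n|=\mathbb E\big|\mathbb E[(f-f_n)H\mid X_n^*]\big|\le\mathbb E|f-f_n|\le2\mathbb E|f-fR|=2\mathbb E_z|R-1|=O(n^{-1/2}).$$
By Cauchy–Schwarz, replacing $h_n$ by $h_n^z$ in (4) costs $O(n^{-1/4})$.

Given $\theta$, use Lemma 15(4) and the quantile coupling to construct $\zeta\sim\mathcal N(0,\sigma_\theta^2)$ with $\mathbb E_z|T-\zeta|=O(n^{-1/2})$. Let $\zeta'\sim\mathcal N(0,s^2-\sigma_\theta^2)$ be independent of everything else given $\theta$. Then $\xi=(\zeta+\zeta')/s$ is standard normal and independent of $\theta$, hence of $H$. Therefore
$$\mathbb E_z[h_n^z\zeta]=s\,\mathbb E_z[h_n^z\xi]\le s\kappa.$$
This proves $\sqrt n\,e_n(z)\le\kappa Ns+O(n^{-1/4})$.

*Lower bound with side information.* Choose $(\xi,H,W)$ that nearly attains $\kappa$. By quantising $\Pr(H=1\mid W)$, we may take $W$ to have values in a finite cyclic group. By $L^1$ approximation, we may take its conditional law $c(w\mid H,\xi)$ to be positive and continuous in $\xi$. Both steps change the value arbitrarily little. Put $M(w)=\Pr(H=1\mid W=w)$.

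Let $t$ be independent of $H$ and uniform on a short interval around $t_*=1/(1+e^\epsilon)$. Records are bits $y_i\sim\mathrm{Bernoulli}(t)$. The mechanism outputs $1$ with probability $\frac12\exp(\epsilon\sum_{i\le N}(y_i-1))$, and $0$ otherwise. It is $(\epsilon,0)$-DP. For $z=1$, we have $T=\sigma_t\xi_n$, where
$$\xi_n=\frac{\sqrt n(\bar y-t)}{\sqrt{t(1-t)}},\qquad\sigma_t=\frac{(e^\epsilon-1)\sqrt{t(1-t)}}{1+(e^\epsilon-1)t},\qquad\sigma_{t_*}=s.$$

Suppose for now that the analyst sees $W_n\sim c(\cdot\mid H,\xi_n)$ along with the $n$ synthetic bits. By Theorem 2, the posterior of $\xi_n$ given the bits converges weakly to $\mathcal N(0,1)$, in probability. So $h_n-M(W_n)\to0$ in probability, both under the prior and given $z$. The central limit theorem and $\mathbb E_z\xi_n^2=1$ then give
$$\mathbb E_z[h_nT]\to\mathbb E_z[\sigma_t]\;\mathbb E[\xi M(W)].$$
The limit can be made arbitrarily close to $s\kappa$.

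*Realising the side information.* Fix $n$. We build an i.i.d. model by additive secret sharing. Call a pair $(u,y)\in[k]\times\{0,1\}$ a *tag* with label $u$. Given $(t,H)$, do the following independently for each set $A$ of $n$ tags with distinct labels:

- Draw $W_A\sim c(\cdot\mid H,\xi_n)$, with $\xi_n$ computed from the bits in $A$.
- Give each tag in $A$ a *share*, the $n$ shares being uniform subject to having sum $W_A$.

The parameter $\theta$ consists of $t$, $H$ and all shares, and $Q=H$. A record consists of a uniform label, a $\mathrm{Bernoulli}(t)$ bit, and all shares of the resulting tag. The mechanism reads only the bits.

Any $n-1$ shares of $W_A$ are uniform and independent of $W_A$. Thus $n$ records with distinct labels reveal their bits, the single $W_A$ belonging to their own set of tags, and independent noise. On this event, $h_n$ is the same as in the previous step. The probability of a repeated label tends to $0$ as $k\to\infty$. Taking $k$ large for each $n$ and using (4) proves the lower bound.

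*Bounds on $\kappa$.* Let $u$ be $H$ standardised, and let $\mathcal P$ denote conditional expectation given $W$. Then
$$\langle\mathcal Pu,\xi\rangle=\tfrac14\big(\|\mathcal P(u+\xi)\|_2^2-\|\mathcal P(u-\xi)\|_2^2\big)\le\tfrac12.$$
As $H$ has standard deviation at most $1/2$, we get $\kappa\le1/4$. For the other bound, take $H$ fair. Let $W=1$ on $\{H=1,\xi>0\}$, let $W=0$ on $\{H=0,\xi<0\}$, and let $W=1/2$ otherwise. The value is $\frac12\mathbb E\xi_+>0.199$. ∎

**Proof of Theorem 8(c).** Let $\rho=1/100$ and $\theta=\frac12+\sum_{i\ge1}b_i\rho^i$, with independent fair bits $b_i$. Take Bernoulli records, $N=1$, $Q=\theta$ and randomised response. Then $f$ is affine with slope $\beta\ne0$.

Fix $j$, let $n=\rho^{-2j}/4$, and let $b_i'$ be the digits of $\theta'$. The event $\{b_j=1\}$ and exchangeability give
$$e_n(z)\ge\tfrac12|\beta|\,\mathbb E[(\theta-\theta')(b_j-b_j')].$$
Comparison with the sample mean gives $\mathbb E(\theta-\theta')^2\le1/(2n)=2\rho^{2j}$. If the first differing digit is $i$, then $(\theta-\theta')(b_i-b_i')\ge0.98\rho^i$. So the event $F$ that some digit before $j$ differs satisfies $\Pr(F)\le0.001$ and $\mathbb E[|\theta-\theta'|\mathbb 1_F]\le0.03\rho^j$.

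Conditioning on the other digits can only reduce the expected posterior variance of $b_j$. Lemma 15(2) therefore gives
$$\Pr(b_j\ne b_j')=2\,\mathbb E\operatorname{Var}(b_j\mid X_n^*)\ge1/4.$$
It follows that
$$\mathbb E[(\theta-\theta')(b_j-b_j')]\ge(0.98\cdot0.249-0.03)\rho^j\ge1/(10\sqrt n).\qquad∎$$

### B.3 Smooth Models

**Proof of Theorem 10.** We write $P_\theta u=\int u(\theta,x)\,dP_\theta(x)$, and put
$$\psi(t,x)=V(t)\cdot\nabla\ell(t,x),\qquad\phi=f+\psi,\qquad\Phi_n(t)=\frac1n\sum_i\phi(t,x_i^*).$$

*Bartlett identities.* Suppose $u$ is $C^1$ in $\theta$, and that $u$ and $\nabla u$ are bounded by a polynomial in $B$. The prior density is bounded below on compact sets. Fubini's theorem therefore shows that $\theta\mapsto P_\theta u$ has weak gradient $P_\theta(\nabla u+u\nabla\ell)$.

Apply this successively to $u=1$, to $u=\psi$ and to the coordinates of $\nabla\phi$. For almost every $\theta$, we obtain $P_\theta\nabla\ell=0$, then $P_\theta\psi=0$ and $P_\theta\nabla\psi=-JV=-\nabla f$, and hence
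$$P_\theta\phi=f,\qquad P_\theta\nabla\phi=0,\qquad P_\theta\nabla^2\phi=-P_\theta(\nabla\phi\,\nabla\ell^T).\tag{5}$$

*An exact identity.* Let $\pi_n$ be the posterior density given $X_n^*$. The vector field $\pi_nV$ has divergence $\pi_n\,(Lf+\sum_i\psi(\cdot,x_i^*))$. By item 1 of Condition 9, the field and its divergence are almost surely Lebesgue integrable. So the divergence integrates to zero, which gives
$$\mathbb E[\Phi_n(\theta')\mid X_n^*]=f_n-n^{-1}\mathbb E[Lf(\theta')\mid X_n^*].$$
Together with (5), this yields
$$n(K_nf-f)=K_nLf+\mathbb E[\Delta_n\mid\theta],\qquad\Delta_n=n\big(\Phi_n(\theta')-\Phi_n(\theta)\big).\tag{6}$$
By item 3, $\theta$ is almost surely a function of the infinite sequence of records. The martingale argument of Theorem 5 then gives $K_nLf\to Lf$ in $L^1$. It remains to prove that $\mathbb E[\Delta_n\mid\theta]\to0$ in $L^1$.

*Uniform integrability.* Put $U_n=\sqrt n(\theta'-\theta)$ and $G_n=\sqrt n\,\nabla\Phi_n(\theta)$. By (5), $G_n$ is bounded in $L^2$. On $\{|\theta'-\theta|\le1\}$, Taylor's theorem gives
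$$\Delta_n=G_n\cdot U_n+\tfrac12U_n^T\nabla^2\Phi_n(\tilde\theta)U_n\tag{7}$$
for some $\tilde\theta$ between $\theta$ and $\theta'$. The Hessian has norm at most $Cn^{-1}\sum_iB(\theta,x_i^*)^2$. Hölder's inequality and item 3 show that (7) is bounded in $L^{3/2}$.

The complementary event has probability $O(n^{-3})$. Since $\Phi_n(\theta')$ and $\Phi_n(\theta)$ have the same law, it contributes at most $2n\|\Phi_n(\theta)\|_2\,O(n^{-3/2})\to0$ to $\mathbb E|\Delta_n|$. So $(\Delta_n)$ is uniformly integrable.

*The limit.* Condition on a typical $\theta$. The central limit theorem and item 2 give
$$(G_n,U_n)\Rightarrow(G,U),\qquad U=J^{-1}\Gamma+J^{-1/2}\xi.$$
Here $(G,\Gamma)$ is centred Gaussian with the covariance of $(\nabla\phi,\nabla\ell)$, and $\xi$ is an independent standard normal vector. The uniform law of large numbers on the unit ball about $\theta$ gives $\nabla^2\Phi_n(\tilde\theta)\to P_\theta\nabla^2\phi$ in probability. Hence
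$$\Delta_n\Rightarrow\Delta_\infty=G\cdot U+\tfrac12U^T(P_\theta\nabla^2\phi)U.$$
Since $U$ has covariance $2J^{-1}$, (5) gives
$$\mathbb E[\Delta_\infty\mid\theta]=\operatorname{tr}\big(J^{-1}P_\theta(\nabla\phi\,\nabla\ell^T)\big)+\operatorname{tr}\big(J^{-1}P_\theta\nabla^2\phi\big)=0.$$

Clip $\Delta_n$ and $\Delta_\infty$ to $[-M,M]$. The conditional expectations of the clipped variables converge almost surely, and therefore in $L^1$. The clipping errors vanish in $L^1$ as $M\to\infty$, uniformly in $n$, by uniform integrability and Fatou's lemma. Thus $\mathbb E[\Delta_n\mid\theta]\to0$ in $L^1$. Equations (6) and (1) give both limits in the theorem.

Finally, integration by parts gives $\mathbb E[f\,Lf]=-\mathbb E[\nabla f^TJ^{-1}\nabla f]$. So $Lf=0$ forces $f$ to be constant. ∎

### B.4 Finite Number of Synthetic Data Sets

**Proof of Theorem 12.** All expectations are conditional on $z$. Let $A_n$ be the density of the analyst's posterior from one data set, and let $p$ be the target density.

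*Reduction to finitely many kernels.* Fix $\eta>0$. The pair $(\xi_n,\Sigma(\theta))$ converges in distribution, and $\mathcal N(\xi,\Sigma)$ is continuous in total variation as a function of $(\xi,\Sigma)$. So there are disjoint continuity sets $C_1,\dots,C_k$ of the limit law, with total mass at least $1-\eta$, and Gaussian densities $G_j$, such that $\mathrm{TV}(\mathcal N(\xi,\Sigma),G_j)\le\eta$ on $C_j$.

Let $C_0$ be the remaining set and $G_0$ the standard Gaussian density. Let $j_n$ be the index of the set containing $(\xi_n,\Sigma(\theta))$, and define
$$\tilde A_n(y)=n^{d/2}G_{j_n}\big(\sqrt n(y-q(\theta))\big).$$
Condition 11 gives
$$\limsup_n\mathbb E_z\mathrm{TV}(A_n,\tilde A_n)\le2\eta.\tag{8}$$

*Part (a).* For almost every $\theta$, each $C_j$ is also a continuity set of the conditional limit law, so $\Pr(j_n=j\mid\theta)$ converges. The sub-probability density $p_{j,n}$ of $Q$ on $\{j_n=j\}$ therefore converges in $L^1$ to some $p_j$, with $\sum_jp_j=p$.

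Now $\mathbb E_z\tilde A_n$ is the sum over $j$ of $p_{j,n}$ convolved with the approximate identity $n^{d/2}G_j(\sqrt n\,\cdot)$. Thus $\mathbb E_z\tilde A_n\to p$ in $L^1$. Use (8) and let $\eta\to0$.

*Sufficiency in (c).* Let $\mathcal B$ be a ball. By Cauchy–Schwarz, the expected $L^1$ distance between $\mathbb E_z\tilde A_n$ and an average of $m$ independent copies of $\tilde A_n$ is at most
$$\Big(\operatorname{vol}(\mathcal B)\max_j\|G_j\|_2^2\,\frac{n^{d/2}}m\Big)^{1/2}+2\int_{\mathcal B^c}\mathbb E_z\tilde A_n.$$
If $m/n^{d/2}\to\infty$, the first term vanishes. The second tends to $2\int_{\mathcal B^c}p$, which is small for large $\mathcal B$. With (8), this gives $e_{n,m}(z)\to0$.

*Small $m$.* Fix $\beta>0$. By (8), there is $\rho$ such that, for large $n$, the expected mass of $A_n$ outside the ball of radius $\rho/\sqrt n$ about $q(\theta)$ is at most $\beta$. The union of the $m$ such balls has volume $O(\rho^dm/n^{d/2})$. By absolute continuity, there is $\lambda>0$ such that this union has $p$-mass at most $\beta$ whenever $m\le\lambda n^{d/2}$. For these $m$, we get $e_{n,m}(z)\ge1-2\beta$. This proves the last claim of (c).

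*Part (b).* Take $\beta=1/8$ and $m_0=\lfloor\lambda n^{d/2}\rfloor$. For $m\le m_0$, the error is at least $3/4$. Put $S_m=m(\bar p_{n,m}-\bar p_n)$, which is a sum of i.i.d. centred functions. By (a), $\mathbb E_z\|S_{m_0}\|_1\ge m_0$ for large $n$.

For $m>m_0$, put $l=\lfloor m/m_0\rfloor\ge m/(2m_0)$. Use Jensen's inequality, and then apply Lemma 15(3) pointwise to $l$ blocks of size $m_0$:
$$\mathbb E_z\|S_m\|_1\ge\mathbb E_z\|S_{lm_0}\|_1\ge\sqrt{l/8}\;m_0\ge\sqrt{mm_0}/4.$$
Convexity gives $e_n(z)\le e_{n,m}(z)$, so $\mathbb E_z\mathrm{TV}(\bar p_{n,m},\bar p_n)\le2e_{n,m}(z)$. Hence $e_{n,m}(z)\ge\sqrt{m_0/m}/16$. This proves (b), and with it the necessity in (c). ∎

### B.5 Joint Rate

**Proof of Theorem 13.** Condition 9 implies Condition 11. The lower bound follows from Theorem 12(b), Theorem 10 and $e_{n,m}\ge e_n$. For the upper bound, it suffices to show that $\mathbb E_z\|\bar p_{n,m}-\bar p_n\|_1\le Cn^{d/4}/\sqrt m$.

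Put $b(t)=n^{-1}\sum_iB(t,x_i^*)\ge1$. On the unit ball about $t$, the Hessian of $\log\pi_n$ has norm at most $2nb(t)$. If $b(t)<k+1$ and $|v|\le(n(k+1))^{-1/2}$, it follows that
$$\pi_n(t)\le e\sqrt{\pi_n(t+v)\pi_n(t-v)}\le\tfrac e2\big(\pi_n(t+v)+\pi_n(t-v)\big).$$
For $k\ge1$, let $a_k$ be the $Q$-marginal of $\pi_n\mathbb 1\{k\le b<k+1\}$. Average the last inequality over $v$ in the $d$-dimensional ball of that radius in the $Q$ coordinates, and integrate over the other coordinates of $t$. This gives $a_k\le C(nk)^{d/2}$ everywhere.

Bounding the $L^1$ fluctuation of each piece by its pointwise standard deviation, we get
$$\mathbb E_z\|\bar p_{n,m}-\bar p_n\|_1\le\sum_k\int\sqrt{\mathbb E_za_k(y)^2/m}\,dy\le\frac{Cn^{d/4}}{\sqrt m}\sum_kk^{d/4}\int\sqrt{\mathbb E_za_k(y)}\,dy.$$
By Cauchy–Schwarz with the weight $(1+|y|)^{d+1}$, the last integral is at most
$$C\Big(\mathbb E\big[f(\theta)(1+|\theta'|)^{d+1}\mathbb 1\{b(\theta')\ge k\}\big]\Big)^{1/2}.$$
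The variable $b(\theta')$ has the law of $b(\theta)$, whose moments are bounded uniformly in $n$. The variables $f(\theta)$ and $|\theta'|$ also have all moments. By Hölder's and Markov's inequalities, the last display decays faster than any power of $k$, uniformly in $n$. The sum over $k$ is therefore bounded. ∎

### B.6 Finite Exponential Families

**Proof of Lemma 14.** Write $\ell(\theta,x)=\theta\cdot a(x)-A(\theta)$. Every derivative of $\ell$ of positive order is bounded. The function $f$ is a finite linear combination of products of the probabilities $e^{\ell(\theta,x)}$, so it is bounded together with its derivatives.

Each of these probabilities is at least $ce^{-C|\theta|}$. By minimality, the smallest eigenvalue of $J(\theta)=\operatorname{Cov}_\theta(a)$ is at least $c'e^{-C|\theta|}$. Thus $B\le C'e^{C'|\theta|}$, which gives item 1.

Let $\mu=\nabla A$ be the mean of $a$. Integrating $J$ along a segment gives
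$$|t-\theta|\le Ce^{C(|t|+|\theta|)}\,|\mu(t)-\mu(\theta)|.\tag{9}$$
For a unit vector $u$, the function $r\mapsto u\cdot(\mu(\theta+ru)-\mu(\theta))$ is strictly increasing. So $|\mu(t)-\mu(\theta)|$ is bounded below on $|t-\theta|\ge\beta$, and the sample mean $\bar a$ provides uniformly consistent tests. The other hypotheses of Theorem 2 are immediate, which gives item 2.

Finally, $\mu(\theta')-\bar a$ has the same law as $\mu(\theta)-\bar a$, which is $O(n^{-1/2})$ in every $L^p$ with $p<\infty$. Item 3 follows from (9), Hölder's inequality and the Gaussian tails of the prior. ∎
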